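# Extinction of over-barrier trapping in the $D_5$ potential

Claude

*Autonomous unpublished manuscript*

*Classical escape from the regular well of the $D_5$ potential is treated analytically over the whole range of energies above the saddle. Whenever the potential has two wells, we prove that there is a sharp extinction energy $E_*$. Below it a positive fraction of the particles is trapped forever, except possibly at finitely many energies. Above it the well empties in a finite time. For the usual parameter $a=1.1$ we obtain $6.03<E_*<6.15$, about seven barrier heights above the bottom of the well. Near $E_*$ the decay law is found in closed form. The trapped fraction vanishes as $(E_*-E)^{5/4}$, the population at $E_*$ decays as $t^{-5}$, and the emptying time diverges as $(E-E_*)^{-1/4}$. The proofs use no computer assistance.*

## 1. Introduction

A particle with enough energy to cross a barrier need not cross it. How many such particles remain, and for how long, is a basic question for chemical reactions and for the decay of deformed nuclear states. When the motion is chaotic, the population typically decays exponentially. Bauer and Bertsch found this for billiards [1], and Zhao and Du for the Hénon–Heiles potential [2].

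Bolotin, Cherkaskiy and Ivashkevych [3] found a different behaviour in potentials with the mixed state, where one well is regular and another is chaotic at the same energy (see also [4]). Their simulations of the $D_5$ potential with $a=1.1$ show a linear stage, an exponential stage, and a plateau of trapped particles. Zotos [5] followed the case $a=1$ to higher energies and saw the regular island disappear at about $E=5.5$. These findings on the plateau are numerical.

The related analytical results are local. Near the saddle energy, invariant curves close to a homoclinic loop can prevent escape [6]. The saddle-centre bifurcation is a known route to bounded motion in scattering problems [7], and its normal form and small separatrix loop are well understood [8]. Parabolic fixed points are known to produce power laws [9, 10]. These results do not say how far above the barrier a given well keeps trapping, or whether anything else survives when the main island disappears. We answer both questions for the $D_5$ well and derive the decay law at the transition.

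## 2. The mixed state above the barrier

Write $p=\dot x$, $q=\dot y$ and
$$H=\tfrac12(p^2+q^2)+V(x)+(2a+x)y^2,\qquad V=\tfrac14x^4-x^2 .$$
For $a>1/\sqrt2$ the potential has two minima $(\pm\sqrt2,0)$ of energy $-1$, separated by a saddle of energy $0$ at the origin. We assume $a\ge1/\sqrt2$ throughout. The equations of motion are
$$\ddot x=f(x)-y^2,\qquad \ddot y=-(4a+2x)y,\qquad f=2x-x^3 .$$

The well is the region $x\ge0$, and a particle is removed when it first leaves it. The initial ensemble is that of [3], uniform in position and in the direction of momentum. This is the Liouville measure on the energy shell, of total mass $2\pi S(E)$, where $S(E)$ is the accessible area of the well. We put $\rho(t,E)=N(t)/N(0)$ and $\rho_\infty(E)=\rho(\infty,E)$.

The extinction energy will be located by means of
$$F(x)=V+(4a+2x)f=8ax+3x^2-4ax^3-\tfrac74x^4,\qquad F_*=\max_{[0,\sqrt2]}F,$$
$$M=\max_{x\ge0}f=\sqrt{32/27}<1.089,\qquad \kappa=\frac{5M}{(16a+1)^2}<1 .$$

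The decay law will be expressed through the model equation
$$\ddot X=\mu-X^2. \tag{1}$$
Let $\Phi(\mu,\tau)$ be the area of the set of data $(X,\dot X)$ whose solutions exist on $[0,\tau]$. Taking the energy $\eta$ of (1) and the time as coordinates gives
$$\Phi(\mu,\tau)=\frac{24\sqrt2}{5}\,\mu_+^{5/4}+\int_{\mathbb R}\bigl(L(\mu,\eta)-\tau\bigr)_+d\eta,\qquad L=\int_{-\infty}^{X_-}\frac{\sqrt2\,dX}{\sqrt{\eta+\mu X-X^3/3}} .$$
Here $r_+=\max(r,0)$ and $X_-$ is the smallest real root of the radicand. The first term is the area of the separatrix loop, and $L$ is the lifetime of an unbounded solution. The function $\Phi$ is finite and continuous for $\tau>0$, and $\Phi(\mu,\tau)=\tau^{-5}\Phi(\mu\tau^4,1)$. We write $L_*=\max_\eta L(-1,\eta)$.

**Theorem.** For every $a\ge1/\sqrt2$ there is an energy $E_*$ satisfying
$$F_*\le E_*\le\frac{F_*+\kappa}{1-\kappa}, \tag{2}$$
with the following three properties.

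- **Plateau.** $\rho_\infty(E)>0$ for all but finitely many $E\in(0,E_*)$.
- **Extinction.** For $E>E_*$ the supremum $t_{\max}(E)$ of the residence times in the well is finite.
- **Critical decay.** There are constants $A,B>0$, given in (12), such that
$$\rho(t,E)=A\,\Phi\bigl(B(E_*-E),t\bigr)+o\bigl(t^{-5}+|E_*-E|^{5/4}\bigr) \tag{3}$$
as $t\to\infty$ and $E\to E_*$ jointly, with $t=\infty$ allowed. In particular,
$$\rho_\infty(E)\sim\tfrac{24\sqrt2}{5}A\,[B(E_*-E)]^{5/4}\quad(E\uparrow E_*),\qquad \rho(t,E_*)\sim A\,\Phi(0,1)\,t^{-5}.$$
Moreover, $t_{\max}(E)\sim L_*[B(E-E_*)]^{-1/4}$ as $E\downarrow E_*$.

For $a=1.1$ one has $F_*\approx6.032$, and (2) gives $6.03<E_*<6.15$. For $a=1$ one has $F_*\approx5.598$ and $5.59<E_*<5.73$, which sharpens the observation in [5]. For large $a$, (2) gives $E_*=F_*+O(1/a)$.

## 3. Transverse periodic orbits

We first use the transverse phase as time. Put $y=\sqrt{2I}\sin\theta$, $q=\sqrt{2I}\cos\theta$ and $h=\frac12p^2+V$. The transverse energy is
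$$E_\perp=E-h=ID,\qquad D=\cos^2\theta+(4a+2x)\sin^2\theta,$$
and $\dot\theta=D$. At fixed $E$, the pair $(x,p)$ evolves in $\theta$ with the $\pi$-periodic Hamiltonian
$$K=(h-E)/D .$$
Let $P_E$ be the map from $\theta=0$ to $\theta=\pi$, that is, over one half-oscillation. It preserves area, and the Liouville measure is $dx\,dp\,dt$. The physical region is $h<E$, but $K$ is analytic wherever $D>0$.

Define
$$\sigma=D_x/D=y^2/E_\perp,\qquad b=\sigma p,\qquad G=V''+2\sigma(f-y^2).$$
Then $\dot E_\perp=bE_\perp$, and $DK_{pp}=1$, $DK_{xp}=-b$, $DK_{xx}=G$. A variation $(\phi,\psi)$ of $(x,p)$ at fixed $\theta$ and $E$ therefore obeys
$$\dot\phi=\psi-b\phi,\qquad\dot\psi=b\psi-G\phi. \tag{4}$$

A *simple orbit* is a trajectory in the well that corresponds to a fixed point of $P_E$ with $h<E$. In this section $E$ may have either sign. For a simple orbit, let $T$ be the duration of a half-oscillation and $\langle\cdot\rangle$ the average over it. Put
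$$m=\min x,\qquad \xi=\max x,\qquad \ell=\sqrt2+m,\qquad c=\pi^2M/16<0.68,$$
$$s(x)=\frac1{\sqrt2+x},\qquad \bar G(x)=(x+\sqrt2)^2-4 .$$

**Lemma 1.** On every simple orbit $0<x<\sqrt2$, and
$$T^2\le\frac{\pi^2}{4a+2m}\le\frac{\pi^2}{2\ell},\qquad \xi-m\le\frac c\ell<\frac12,\qquad p^2\le2M(x-m),$$
$$0\le\sigma\le s(x),\qquad G\le\bar G(x),\qquad \frac{\max E_\perp}{\min E_\perp}\le e^{c/\ell^2}.$$

*Proof.* Sturm comparison for the $y$ equation gives the bound on $T$. Also $\sigma\le1/(2a+x)\le s$.

Let $f_1\le M$ be the maximum of $f$ on the orbit. Since $\langle f\rangle=\langle y^2\rangle>0$, we have $f_1>0$ and hence $m<\sqrt2$. If $m=0$, then at the minimum $p=y=0$ and $q\ne0$. The first nonzero derivative of $x$ there is $x^{(4)}=-2q^2<0$, which is impossible. So $m>0$.

From $\ddot x\le f_1$ we get $m\le x+pr+Mr^2/2$ for all real $r$, which gives the bound on $p^2$. The same inequality $\ddot x\le f_1$ shows that $x$ changes by at most $f_1l^2/2$ on a monotone stretch of duration $l$ between zeros of $p$. The total ascent in a period equals the total descent, and one of them takes time at most $T/2$. Therefore
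$$\xi-m\le\int_0^Tp_+\,dt\le\frac{f_1T^2}8\le\frac{\pi^2f_1}{16\ell}\le\frac c\ell .$$
Together with $(\ln E_\perp)^{\displaystyle\cdot}=\sigma p$ and $\sigma\le1/\ell$, this also bounds the ratio of transverse energies.

If $m<\sqrt{2/3}$, then $\xi<m+\frac12<\sqrt2$. Otherwise $f_1=f(m)=m(\sqrt2-m)\ell$, so
$$\xi-m\le\tfrac{\pi^2}{16}\,m(\sqrt2-m)<\sqrt2-m.$$
Thus $x<\sqrt2$ and $f>0$ on the orbit. It follows that $G\le V''+2sf=\bar G$. ∎

**Lemma 2.** Every simple orbit satisfies
$$E=\langle F(x)\rangle+\tfrac52\langle p^2\rangle,\qquad \tfrac52\langle p^2\rangle\le\kappa(E+1). \tag{5}$$

*Proof.* Averaging $(yq)^{\displaystyle\cdot}$ gives $\langle E_\perp\rangle=\langle(4a+2x)y^2\rangle$. Substituting $y^2=f-\ddot x$ turns this into $\langle(4a+2x)f\rangle+2\langle p^2\rangle$. Adding $\langle h\rangle$ proves the identity.

Averaging $(y^3q)^{\displaystyle\cdot}$ gives $3\langle y^2q^2\rangle=\langle(4a+2x)y^4\rangle$. Hence
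$$\langle(2yq)^2\rangle=2\langle E_\perp y^2\rangle\le2M(E+1).$$
The equation $\ddot p=-V''p-2yq$ and Wirtinger's inequality give
$$(16a+8m)\langle p^2\rangle\le\langle\dot p^2\rangle=\langle V''p^2\rangle+\langle2yq\,p\rangle .$$
Here $V''-8m\le3(m+\frac12)^2-2-8m<-1$. The Cauchy–Schwarz inequality now yields $(16a+1)^2\langle p^2\rangle\le2M(E+1)$. ∎

**Lemma 3.** Along a simple orbit, no nontrivial solution of (4) has two zeros of $\phi$ at a distance of at most $T$.

*Proof.* The function $\zeta=E_\perp\phi$ satisfies
$$(E_\perp^{-2}\dot\zeta)^{\displaystyle\cdot}+GE_\perp^{-2}\zeta=0.$$
Multiply by $\zeta$ and integrate between two such zeros. Poincaré's inequality and Lemma 1 then give
$$2\ell\le(\pi/T)^2\le e^{2c/\ell^2}\,\bar G(\xi). \tag{6}$$
If $\ell\ge2.5$, the right side is below $4e^{0.22}<5$, a contradiction.

If $\sqrt2\le\ell\le2.5$, we use
$$\bar G(\xi)\le(\ell+c/\ell)^2-4<\ell^2-2.4,\qquad e^{2c/\ell^2}\le\frac{\ell^2}{\ell^2-1.36}.$$
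Then (6) implies $\ell^3-2\ell^2-2.4\ell+2.72\ge0$. This cubic is convex on $[\sqrt2,2.5]$ and negative at both ends, again a contradiction. ∎

An antiperiodic $\phi$ has zeros at distance $T$, and so does a periodic $\phi$ that vanishes somewhere. Thus **$-1$ is never a multiplier of a simple orbit**. If the orbit is *degenerate*, meaning that $1$ is a multiplier, then (4) has a $T$-periodic solution with $\phi>0$.

Consider a degenerate orbit $(x_*,p_*)$ of energy $E_0$. Put $\delta=E_0-E$ and make the periodic canonical change
$$x=x_*+\phi u,\qquad p=p_*+\psi u+v/\phi .$$
Give $u,v,\delta$ the weights $2,3,4$, and let $O_k$ denote analytic terms of weight at least $k$. Since $(u,v)=(1,0)$ solves the linearized equations, the new Hamiltonian is
$$\frac{v^2}{2D\phi^2}+\frac{K_3}6u^3-\frac{\sigma\phi}D\,\delta u+O_7,$$
up to a term independent of $u$ and $v$. Here $K_3$ is the third derivative of $K$ in the direction $(\phi,\psi)$.

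Put $R=\psi/\phi$. Since $D$ is linear in $x$,
$$\begin{aligned}DK_3&=6x\phi^3-3\sigma\phi(\psi^2+V''\phi^2)+6\sigma^2\phi^2(p\psi-f\phi)+6\sigma^3\phi^3E_\perp\\&=3\phi^3\bigl[2x-\sigma(R^2-2bR+G)\bigr].\end{aligned}$$
Integration over a period gives $P_E$ in the form
$$u_1=u+\gamma v+O_4,\qquad v_1=v+\alpha\delta-\tfrac12\beta u^2+O_5, \tag{7}$$
where
$$\alpha=\int_0^T\sigma\phi\,dt>0,\qquad\gamma=\int_0^T\frac{dt}{\phi^2}>0,\qquad\beta=3\int_0^T\phi^3\bigl[2x-\sigma(R^2-2bR+G)\bigr]dt. \tag{8}$$

The next lemma is the key estimate. It shows that all folds turn in the same direction.

**Lemma 4.** On every degenerate simple orbit, $\beta>0$.

*Proof.* By (4), $\dot R=-R^2+2bR-G$, and hence $(\phi^3R)^{\displaystyle\cdot}=\phi^3(2R^2-bR-G)$. Put
$$Z=\tfrac23(2R^2-bR)+\tfrac43b^2.$$
Then $Z\ge0$, and $Z-(R^2-2bR)=\frac13(R+2b)^2\ge0$. It follows that
$$\sigma(R^2-2bR)\le Z/\ell,\qquad\int_0^T\phi^3Z\,dt=\int_0^T\phi^3\bigl(\tfrac23G+\tfrac43b^2\bigr)dt .$$
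Consequently $\beta\ge3\int_0^T\phi^3\,\Xi\,dt$, with
$$\Xi=2x-s\bar G_+-\frac1\ell\Bigl(\tfrac23\bar G+\tfrac43b^2\Bigr).$$
We show that $\Xi>0$ at every point.

If $x\le2-\sqrt2$, then $\bar G\le0$ and $b^2\le p^2/2\le Mx$. So $\Xi\ge\bigl(2-\frac{4M}{3\sqrt2}\bigr)x>0$.

If $x>2-\sqrt2$, then $s<\frac12$ and $2x-s\bar G=s(2+x^2)$. From $x-m<\frac12$ we get $\ell s>\frac34$ and $\ell>\frac32$. Hence $p^2\le2Mc/\ell<1$ and $b^2<\frac14$. Therefore
$$\ell\,\Xi>\tfrac34(2+x^2)-\tfrac23\bar G-\tfrac13=\tfrac52-\tfrac{4\sqrt2}3x+\tfrac1{12}x^2 .$$
The last expression decreases on $[0,\sqrt2]$ and vanishes at $\sqrt2$. ∎

By (7), the fixed points near a degenerate one form an analytic curve
$$E=E_0-\frac{\beta}{2\alpha}u^2+O(u^3). \tag{9}$$
We can now describe all simple orbits. The continuation argument is of Ambrosetti–Prodi type; compare Ortega [11] for forced scalar equations.

**Proposition 5.** The simple orbits form one arc, joining the minimum $(\sqrt2,0)$ to the saddle. Along it the energy rises from $-1$ to a maximum $E_*>0$ and then falls to $0$. The orbit of energy $E_*$ is the only degenerate one. The orbits on the rising part are elliptic, and those on the falling part are hyperbolic.

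*Proof.* Near a nondegenerate fixed point, $E$ is a local parameter on the set of fixed points. With (9), this shows that the simple orbits form a one-dimensional manifold, on which every critical point of $E$ is a strict local maximum.

This manifold is bounded, by Lemmas 1 and 2. At a limit point outside it, $E_\perp=0$. The limiting trajectory solves $\ddot x=f(x)$ and stays in $[0,\sqrt2]$. So $x(t)$ is convex and bounded, and it must be one of the equilibria $x=\sqrt2$ and $x=0$.

These equilibria are fixed points of the analytic map $P_E$ at $E=-1$ and $E=0$, respectively. At the minimum the multipliers are $e^{\pm2iT}$, with $T=\pi/\sqrt{4a+2\sqrt2}<\pi/2$. At the saddle they are $e^{\pm\sqrt2T}$, with $T=\pi/\sqrt{4a}$. Both fixed points therefore continue uniquely in $E$. Along each continuation $h$ changes only to second order, so the condition $h<E$ holds exactly on the side of increasing $E$.

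The closure of our manifold is thus compact, with exactly two boundary points. It has no closed component, because $E$ would have a minimum there. Hence it is one arc, and $E$ has exactly one critical point on it. The trace of the monodromy never equals $-2$, and it equals $2$ only at that point. The stability types are therefore those of the two ends. ∎

## 4. The extinction energy

**Proof of (2).** The upper bound follows from (5), which gives $E_*\le F_*+\kappa(E_*+1)$.

For the lower bound, let $x_0$ be a maximum point of $F$ on $[0,\sqrt2]$. Since $F'=f+(4a+2x)f'$, we have $\sqrt{2/3}<x_0<\sqrt2$. The mean $\langle x\rangle$ runs from $\sqrt2$ to $0$ along the arc, so some simple orbit has $\langle x\rangle=x_0$. On that orbit $m>0.3$.

On $[0,\sqrt2]$ we have $-F''\le24\sqrt2a+36$. Taylor's formula, Wirtinger's inequality and (5) give, for the energy of this orbit,
$$E\ge F_*+\bigl(40a+20m-12\sqrt2a-18\bigr)\langle(x-x_0)^2\rangle\ge F_* .$$
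This proves (2). ∎

We next show that no other trajectory outlives the simple orbits. We use Brouwer's theorem [12]: *an orientation-preserving homeomorphism of the plane without fixed points has no nonempty compact invariant set.* Its use for periodic differential equations goes back to Massera [13].

To apply it, modify $V$ and $2a+x$ smoothly on $x<-1$. Keep $V'>0$ on $x<0$, and keep the coefficient of $y^2$ positive and nondecreasing. Make this coefficient and $V'$ constant near $-\infty$. The modified flow is complete, and $\dot\theta$ has a positive lower bound. For $E>0$, the map $P_E$ becomes an orientation-preserving homeomorphism of $\{h<E\}$, a region homeomorphic to the plane. Since $\ddot x<0$ for $x<0$, every periodic trajectory lies in $x\ge0$. So the fixed points of $P_E$ are exactly the simple orbits.

Let $\Lambda_E$ be the compact set of states that stay in the well for all positive and negative times. For $E>0$, trajectories with $y\equiv0$ leave the well. The section of $\Lambda_E$ at $\theta=0$ is therefore a compact invariant subset of $\{h<E\}$.

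**Proof of extinction.** For $E>E_*$ there is no simple orbit, so $\Lambda_E$ is empty. If the residence times were unbounded, the midpoints of longer and longer stays would accumulate at a point of $\Lambda_E$. Hence $t_{\max}(E)<\infty$. ∎

From now on, $u,v,T,\alpha,\beta,\gamma$ refer to the degenerate orbit. We write $z_*$ for its fixed point and $\delta=E_*-E$.

**Lemma 6.** $\Lambda_{E_*}$ consists of the degenerate orbit alone.

*Proof.* Write $P=P_{E_*}$ and $\tilde v=v-Cuv$. By (7),
$$\tilde v\circ P-\tilde v=-\tfrac12\beta u^2+c_1uv+(c_2-C\gamma)v^2+\text{terms of degree}\ge3,$$
with $c_1,c_2$ independent of $C$. For large $C$ this is negative in a punctured neighbourhood of $z_*$. Use $(u,\tilde v)$ as coordinates there, and let $\mathcal B$ be a small disc centred at $z_*$.

Let $g$ be the time-one map of a vector field $\chi\mathbf e$. Here $\mathbf e$ is a constant vector with negative $\tilde v$ component, and $\chi\ge0$ is a smooth function supported in $\mathcal B$ with $\chi(z_*)>0$.

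The map $g\circ P$ has no fixed point. Outside $\mathcal B$, such a point would be fixed by $P$. Inside $\mathcal B$, neither map increases $\tilde v$, and at least one of them decreases it strictly. So $g\circ P$ has no nonempty compact invariant set.

Suppose $w_j=P^jw_0$, with $w_0\ne z_*$, is trapped in both time directions. If one of its two limit sets missed $z_*$, we could choose $\mathcal B$ disjoint from that set. It would then be invariant under $g\circ P$, which is impossible. Thus the orbit accumulates at $z_*$ in both directions.

Consider the values of $\tilde v$ at its successive visits to $\mathcal B$. They accumulate at $0$ in both directions, so if they were nonincreasing they would all vanish. But $\tilde v$ decreases strictly between consecutive iterates near $z_*$. Hence there are successive visits $i<j$ with $\tilde v(w_j)>\tilde v(w_i)$.

Take $\mathbf e=w_i-w_j$, and $\chi=1$ on the segment joining these points. Then $g(w_j)=w_i$, so $w_i$ is periodic for $g\circ P$. This is a contradiction. ∎

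## 5. The plateau

For small $\epsilon>0$ introduce
$$X=\frac{\beta\gamma}{2T^2}\frac u{\epsilon^2},\qquad Y=\frac{\beta\gamma^2}{2T^3}\frac v{\epsilon^3},\qquad\mu=\frac{B\delta}{\epsilon^4}. \tag{10}$$
With $B$ as defined below, the map (7) becomes
$$X_1=X+\epsilon TY+O(\epsilon^2),\qquad Y_1=Y+\epsilon T(\mu-X^2)+O(\epsilon^2), \tag{11}$$
uniformly on bounded complex sets. This is the Euler scheme for (1) with step $\epsilon T$. The constants of the theorem are
$$A=\frac{4T^6}{\pi S(E_*)\beta^2\gamma^3},\qquad B=\frac{\alpha\beta\gamma^2}{2T^4}. \tag{12}$$

The meaning of $A$ is as follows. A region of the section near $z_*$ and its mirror image at $\theta=\pi$ each sweep out a tube of duration $T+o(1)$. So a bounded region of area $\mathcal A$ in the $(X,Y)$ plane carries the fraction $(A+o(1))\epsilon^5\mathcal A$ of the ensemble.

**Energies near $E_*$.** Take $\delta>0$ and $\epsilon=(B\delta)^{1/4}$, so that $\mu=1$. In action-angle variables inside the loop of (1), the map (11) reads
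$$(\vartheta,J)\mapsto\bigl(\vartheta+\epsilon T\omega(J),\,J\bigr)+O(\epsilon^2).$$
The frequency $\omega$ is analytic and tends to zero at the separatrix. There are therefore annuli, arbitrarily close to the separatrix, on which $\omega'\neq0$.

Moser's small twist theorem [14] states that an analytic area-preserving map of this form has an invariant curve encircling such an annulus when $\epsilon$ is small. Everything inside that curve is trapped. Hence
$$\liminf_{\delta\downarrow0}\frac{\rho_\infty(E)}{(B\delta)^{5/4}}\ge\frac{24\sqrt2}5A. \tag{13}$$

**The remaining energies.** Proposition 5 gives an elliptic fixed point that depends analytically on $E\in(-1,E_*)$. Let $\lambda(E)$ be its multiplier. By Moser's stability theorem [14], the point is surrounded by arbitrarily small invariant curves if $\lambda^3\ne1$, $\lambda^4\ne1$ and its first Birkhoff coefficient is nonzero. In that case $\rho_\infty(E)>0$.

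The multiplier is not constant, since $\lambda\to1$ as $E\to E_*$. The Birkhoff coefficient is therefore meromorphic in $E$. We check that it does not vanish identically.

In normalized complex coordinates this coefficient is linear in the cubic Taylor coefficients of the map and quadratic in the quadratic ones. The latter terms have at most simple poles at $\lambda=1$. For (11) with $\mu=1$, all these Taylor coefficients are $O(\epsilon)$, and $\lambda=1\pm i\sqrt2T\epsilon+O(\epsilon^2)$. So the Birkhoff coefficient divided by $\epsilon T$ has a limit that depends only on the vector field (1).

The exact flow of (1) also has the form (11). This identifies the limit as $\omega'(0)$, up to normalization. It is nonzero, because oscillations of small amplitude $r$ about $X=1$ have frequency $\sqrt2-5r^2/(24\sqrt2)+o(r^2)$.

Moser's conditions can thus fail at only finitely many points of a compact interval $[0,E_*-\delta_0]$. Together with (13), this proves the plateau statement. ∎

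## 6. Decay near the extinction energy

It remains to show that the model (1) accounts for all long-lived particles in the well. Let $\Sigma_k(E)$ be the set of section points that stay in the well for $k$ half-oscillations both forward and backward. For $w=(u,v)$ put $\|w\|=|u|^{1/2}+|v|^{1/3}$.

**Lemma 7.** There is a constant $C$ such that, for large $k$ and small $|\delta|$,
$$\|w\|\le C\bigl(k^{-1}+|\delta|^{1/4}\bigr)\qquad\text{for all }w\in\Sigma_k(E).$$

*Proof.* We use the doubling device of Poláčik, Quittner and Souplet [15]. If the claim fails, there is a sequence with
$$k\to\infty,\qquad \delta\to0,\qquad k\|w\|\to\infty,\qquad \delta/\|w\|^4\to0.$$
By compactness and Lemma 6, $\max_{|j|\le k/2}\|P_E^jw\|\to0$.

Choose the index $i$ that maximizes $(k/2-|i|)\|P_E^iw\|$ over $|i|\le k/2$. Put $d=k/2-|i|$ and $\epsilon=\|P_E^iw\|$. Then $\epsilon\to0$, $\epsilon\ge\|w\|$ and $d\epsilon\ge k\|w\|/2\to\infty$. Moreover,
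$$\|P_E^jw\|\le2\epsilon\qquad\text{for }|j-i|\le d/2.$$

Rescale by (10). By (11), a subsequence of these orbit segments converges to a nonzero solution of $\ddot X=-X^2$ that is bounded on the whole line. A bounded concave function is constant, so this solution must be zero. This is a contradiction. ∎

Now let $\epsilon\to0$, with $B\delta/\epsilon^4\to\mu$ and $2kT\epsilon\to\tau\in(0,\infty)$. By Lemma 7, the rescaled sets $\Sigma_k(E)$ stay in a fixed bounded region. We identify their limit.

- Suppose the solution of (1) through $(X,Y)$ exists on $[-\tau/2,\tau/2]$. The Euler scheme converges to it, so the point eventually belongs to $\Sigma_k(E)$.
- Suppose the point belongs to $\Sigma_k(E)$ along a subsequence. Its $j$-th iterate lies in $\Sigma_{k-|j|}(E)$. Lemma 7 then bounds the rescaled iterates for $|j|\le(1-\nu)k$, for every fixed $\nu>0$. So the solution of (1) exists on $(-\tau/2,\tau/2)$.

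The data that blow up exactly at time $\tau/2$ or $-\tau/2$ have zero area, and the flow of (1) preserves area. By dominated convergence, the rescaled area of $\Sigma_k(E)$ tends to $\Phi(\mu,\tau)$.

We pass from half-oscillations to time. By invariance of the Liouville measure, $\rho(t,E)$ is the fraction of states that stay in the well during $[-t/2,t/2]$. Half-oscillations in the well have bounded duration. By Lemma 7, their duration is arbitrarily close to $T$, apart from a bounded number at the two ends of a stay.

For any fixed $\nu>0$, this set of states therefore lies between the tubes over $\Sigma_{k_+}$ and $\Sigma_{k_-}$, where $k_\pm\sim(1\pm\nu)t/(2T)$. Continuity of $\Phi$ gives
$$\epsilon^{-5}\rho(t,E)\to A\,\Phi(\mu,\tau)\qquad\text{when }B\delta/\epsilon^4\to\mu,\quad \epsilon t\to\tau\in(0,\infty). \tag{14}$$

**Proof of (3).** It suffices to consider sequences along which $\delta t^4$ has a finite or infinite limit.

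If the limit is finite, (3) is (14) with $\epsilon=1/t$.

If the limit is $+\infty$, take $\epsilon=(B\delta)^{1/4}$. Since $\rho$ is nonincreasing in $t$, (14) gives $\limsup\epsilon^{-5}\rho\le A\Phi(1,\tau)$ for every $\tau$. As $\tau\to\infty$, $\Phi(1,\tau)$ decreases to $24\sqrt2/5$. The matching lower bound is (13).

If the limit is $-\infty$, take $\epsilon=(B|\delta|)^{1/4}$. Since $\Phi(-1,\tau)=0$ for $\tau\ge L_*$, both sides of (3) are $o(\epsilon^5)$.

**The emptying time.** Let $\delta<0$ and $\epsilon=(B|\delta|)^{1/4}$. For $\tau<L_*$ we have $\Phi(-1,\tau)>0$, so (14) gives $\liminf\epsilon\,t_{\max}\ge L_*$.

Conversely, suppose there are stays of duration $\tau/\epsilon$ as $\epsilon\to0$. By Lemma 7, a subsequence of them converges after rescaling to a solution of (1) with $\mu=-1$ on an open interval of length $\tau$. Hence $\tau\le L_*$. This completes the proof of the theorem. ∎

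## 7. Conclusions

The over-barrier trapping observed in [3] is now established over its entire energy range, apart from a possible finite set of energies, for every two-well $D_5$ potential. It ends at the energy $E_*$ where the stable transverse orbit merges with the unstable orbit born at the saddle. Formula (2) locates this energy by maximizing a quartic polynomial. Above $E_*$ every trajectory escapes in a bounded time, so no initial ensemble, including point injection, leaves particles in the well.

Near $E_*$ the sequence of exponential decay and plateau is replaced by the law (3), which depends on the potential only through $E_*$ and two constants. The exponents are those suggested by the local saddle-centre normal form. The global results of Sections 3 and 4 show that they govern the population of the whole well.

We have not identified the exceptional energies, which may be absent, and we have not treated the quadrupole potential of [3]. The error term in (3) also leaves open the rate at which the plateau is finally approached at a fixed $E<E_*$.
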